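\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\CE}{\textnormal{\textsc{Cluster Editing}}}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\nx}{next}

\title{Cluster Editing on Hereditary Classes of Cographs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\CE{} asks for the fewest edge insertions and deletions that turn a graph into a disjoint union of cliques. In $p$-\CE{}, exactly $p$ cliques must result. Lafond, L\'opez S\'anchez and Luo proved that both problems are NP-hard on cographs, and that the first is polynomial-time solvable on trivially perfect graphs. They left open where the boundary between easy and hard classes lies.

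We determine this boundary for both problems among all hereditary classes of cographs. \CE{} is NP-complete if the class contains all joins of two cluster graphs, all joins of two star forests, or all joins of a cluster graph with a star forest. On every other class it is in P. With $p$ in the input, $p$-\CE{} is NP-complete and W[1]-hard if the class contains all cluster graphs or all star forests, and is in P otherwise. In particular, both problems are in P on $\{P_4,2K_2\}$-free graphs, and $p$-\CE{} is NP-complete on trivially perfect graphs. This answers two questions of the same authors.
\end{abstract}

\section{Introduction}

Given a graph whose edges record similarities between objects, one often wants a partition of the objects that contradicts as few pairs as possible. This is the \CE{} problem, also called correlation clustering, which arose in machine learning and in computational biology~\cite{BBC,SST}. Equivalently, we look for the nearest \emph{cluster graph}, meaning a disjoint union of cliques.

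The problem is NP-hard, and so is the variant $p$-\CE{} that prescribes the number $p\geq 2$ of clusters~\cite{BBC,SST}. Much work has therefore gone into algorithms parameterized by the number of edits~\cite{Bocker,FS,Fomin}. Less is known about restricted inputs. Hardness persists at bounded degree~\cite{KU}, whereas unit interval graphs are tractable~\cite{Mannaa}. \emph{Cographs}, the graphs with no induced $P_4$, are of particular interest because they describe orthology relations between genes~\cite{Hellmuth}. On cographs the deletion-only problem is in P~\cite{GHN}; see also~\cite{Galesi}.

The work closest to ours is that of Lafond, L\'opez S\'anchez and Luo~\cite{LLL}. They showed that on joins of two cluster graphs, \CE{} is NP-complete and $p$-\CE{} is W[1]-hard in $p$. They gave an $n^{O(p)}$ time algorithm for $p$-\CE{} on cographs, and an $O(n^3)$ time algorithm for \CE{} on trivially perfect graphs, which are the $\{P_4,C_4\}$-free graphs. They asked for the complexity of \CE{} on $\{P_4,2K_2\}$-free graphs and of $p$-\CE{} on trivially perfect graphs, and more generally for a dichotomy in terms of forbidden induced subgraphs. Bringmann, D\"urr and W\k{e}grzycki~\cite{BDW} later removed the logarithmic loss from the lower bound that~\cite{LLL} derives from the Exponential Time Hypothesis. Refutations of that hypothesis have since been announced (see~\cite{MIT}), and we do not use it.

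\vspace{3mm}
\noindent\textbf{Our contributions.}
We prove the requested dichotomy within cographs, for both problems. Let $\KK$ be the class of cluster graphs and $\St$ the class of star forests, i.e., disjoint unions of stars $K_{1,m}$ with $m\geq0$. For two classes $\mathcal A,\mathcal B$, let $\mathcal A\vee\mathcal B$ consist of the joins of a graph of $\mathcal A$ with a graph of $\mathcal B$, either of which may be empty. A class is \emph{hereditary} if it is closed under induced subgraphs. The number $p$ is always part of the input.

\begin{theorem}\label{thm:main}
Let $\GG$ be a hereditary class of cographs.
\begin{itemize}
\item If $\GG$ contains $\KK\vee\KK$, $\KK\vee\St$ or $\St\vee\St$, then \CE{} on $\GG$ is NP-complete. Otherwise it is solvable in polynomial time.
\item If $\GG$ contains $\KK$ or $\St$, then $p$-\CE{} on $\GG$ is NP-complete, and W[1]-hard parameterized by $p$. Otherwise it is solvable in polynomial time.
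\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:H}
Let $H$ be a fixed graph. On $\{P_4,H\}$-free graphs:
\begin{itemize}
\item \CE{} is in P if $H$ is an induced subgraph of $hK_2\vee hK_2$ or of $K_3\vee hK_1$ for some $h$, and is NP-complete otherwise;
\item $p$-\CE{} is in P if $H$ has maximum degree at most $1$, and is NP-complete otherwise.
\end{itemize}
\end{corollary}

The cases $H=2K_2$ and $H=C_4$ answer the two specific questions of~\cite{LLL}. We also see that \CE{} is easy on cographs of clique number at most $3$ and hard for clique number $4$. The hardness proofs are short, and most of the paper concerns the algorithms. Their exponents depend on the class and are very large, so the cubic algorithm of~\cite{LLL} remains preferable on trivially perfect graphs.

\section{Preliminaries}

Let $G$ be a graph on $n$ vertices. For $S\subseteq V(G)$, let $e(S)$ be the number of edges of $G[S]$. The \emph{components} of $S$ are the vertex sets of the components of $G[S]$. Two disjoint sets are \emph{complete} if all edges between them are present, and \emph{anticomplete} if none is. The \emph{join} $G\vee H$ consists of disjoint copies of $G$ and $H$ that are complete to each other. We write $N(S)$ for the set of vertices outside $S$ that are adjacent to \emph{all} of $S$. A set \emph{meets} $S$ if it intersects $S$, and \emph{crosses} $S$ if it also has a vertex outside $S$.

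A \emph{clustering} $\C$ is a partition of $V(G)$ into non-empty \emph{clusters}. It is a \emph{$p$-clustering} if $|\C|=p$. Its \emph{cost} is the number of edges between clusters plus the number of non-edges inside clusters. Given $G$ and a budget, \CE{} asks whether some clustering has cost within the budget, and $p$-\CE{} asks the same of $p$-clusterings.

It is convenient to maximize instead. Put
\[
Q(S)=4e(S)-|S|^2 \qquad\text{and}\qquad \Phi(\C)=\sum_{C\in\C}Q(C).
\]
The cost of $\C$ equals $|E(G)|-(n+\Phi(\C))/2$. For disjoint $S,T$, let $\langle S,T\rangle$ be the number of edges minus the number of non-edges between them. Then $Q(S\cup T)=Q(S)+Q(T)+2\langle S,T\rangle$. A \emph{best} clustering maximizes $\Phi$ and, subject to that, maximizes $\sum_C|C|^2$. Best $p$-clusterings are defined in the same way among $p$-clusterings.

\vspace{2mm}
\noindent\textbf{Cographs and cotrees.}
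Every cograph has a binary \emph{cotree}, computable in linear time~\cite{CPS}. Its leaves are the vertices of $G$, and we identify each node with the set of leaves below it. The two children of a \emph{$1$-node} are complete, and those of a \emph{$0$-node} are anticomplete. Thus any two nodes are nested, complete or anticomplete. The lowest node containing a set $S$ is $\tp(S)$. If $S$ is connected and $|S|\geq2$, then $\tp(S)$ is a $1$-node and $S$ meets both of its children.

Consider the path from a node $X$ down to a node $Y$. Every node on it except $Y$ has a child off the path, called its \emph{side}. We speak of a $0$-side or a $1$-side according to the type of the parent. The $1$-sides are pairwise complete, the $0$-sides are pairwise anticomplete, and $N(Y)$ is the union of $N(X)$ and the $1$-sides.

\vspace{2mm}
\noindent\textbf{Light sets and tame cographs.}
Fix an integer $t\geq2$. A set is \emph{small} if it has fewer than $t$ vertices, and \emph{large} otherwise. It is \emph{loose} if all its components are small. Let $\rho(S)$ be the maximum number of pairwise anticomplete large connected subsets of $S$. We call $S$ \emph{light} if $\rho(S)<t$, and \emph{heavy} otherwise. Subsets of light sets are light. A cograph is \emph{$t$-tame} if no two heavy sets are complete to each other.

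The words \emph{bounded} and \emph{constant} refer to quantities bounded by a function of $t$ alone. To show that a family has bounded size, we often pass to subfamilies by the pigeonhole principle or Ramsey's theorem. This happens a bounded number of times, so the last subfamily has as many members as we need if the first one has sufficiently many.

\section{Cluster editing on cluster graphs, star forests and their joins}

An instance of \textsc{Unary Perfect Bin Packing} consists of positive integers $a_1,\dots,a_m,b,k$, written in unary, with $\sum_i a_i=kb$. The question is whether the $a_i$ can be divided into $k$ groups, each of sum $b$.

\begin{proposition}[\cite{JKMS,LLL}]\label{prop:bin}
Unary Perfect Bin Packing is NP-complete, and W[1]-hard parameterized by $k$.
\end{proposition}

The idea of joining a graph of bins to a graph of items comes from~\cite{LLL}, where both are made of cliques. We observe that any connected graphs will do. Item~3 below follows the reduction of van Bevern et al.\ for balanced partitioning~\cite{BFSS}.

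\begin{lemma}\label{lem:hard}
Let $J$ be a graph whose components have $a_1,\dots,a_m$ vertices, and let $I$ be a graph with $k$ components of $b+1$ vertices each. The following are equivalent:
\begin{enumerate}
\item the $a_i$ can be divided into $k$ groups of sum $b$;
\item $I\vee J$ has a clustering with $\Phi\geq 4|E(I)|+4|E(J)|-k$;
\item $J$ has a $k$-clustering with $\Phi\geq4|E(J)|-kb^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a clustering of $I\vee J$. Let $\lambda$ count the edges of $I$ and of $J$ whose ends are in different clusters, and let $d_C=|C\cap V(I)|-|C\cap V(J)|$. Then
\[
\Phi=4|E(I)|+4|E(J)|-4\lambda-\sum_C d_C^2,
\qquad\text{and}\qquad \sum_C d_C^2\geq\sum_C d_C=k.
\]
The bound in item~2 is thus reached exactly when $\lambda=0$ and every $d_C$ is $0$ or $1$. In that case, each of the $k$ clusters with $d_C=1$ contains a component of $I$, hence exactly one. It therefore also contains whole components of $J$ of total size $b$, which gives item~1. Conversely, adding one component of $I$ to each group reaches the bound.

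A $k$-clustering of $J$ has $\Phi=4|E(J)|-4\lambda-\sum_C|C|^2$. By convexity, it reaches the bound in item~3 exactly when $\lambda=0$ and all clusters have $b$ vertices. This is again equivalent to item~1.
\end{proof}

We may build $I$ from cliques or from stars, and independently do the same for $J$. Both problems are in NP, so Proposition~\ref{prop:bin} gives the following.

\begin{theorem}\label{thm:hard}
\CE{} is NP-complete on each of $\KK\vee\KK$, $\KK\vee\St$ and $\St\vee\St$. On each of $\KK$ and $\St$, $p$-\CE{} is NP-complete and W[1]-hard parameterized by $p$.
\end{theorem}

\section{Cluster editing inside light nodes}\label{sec:light}

We begin with the idea of the algorithm. Dynamic programming on the cotree must remember, at a node $X$, the sizes of the pieces that the clusters cut out of $X$. On trivially perfect graphs one may assume that at most one cluster crosses $X$~\cite{LLL}. In our setting there can be arbitrarily many. However, a multiset of sizes has only polynomially many possible values as long as it has boundedly many \emph{distinct} elements. This section shows that, when $X$ is light, the components of the sets $C\cap X$ have this property. Heavy nodes are treated in Section~\ref{sec:tame}.

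To handle both problems together, fix a cograph $G$ and one of the following settings:
\begin{itemize}
\item $\C$ is a best clustering, $U=V(G)$, and ``cluster'' means a member of $\C$;
\item $\C$ is a best $p$-clustering, $U$ is a node, and ``cluster'' means a member of $\C$ crossing $U$.
\end{itemize}
In this section all nodes and modules lie in $U$, and we only redistribute vertices of $U$ among clusters. In the second setting this never empties a cluster. The \emph{gain} of a redistribution is the resulting change in $\Phi$. In both settings no gain is positive, and no redistribution of gain zero increases $\sum_C|C|^2$.

\subsection*{Local exchanges}

A non-empty set $P$ is a \emph{module} for a family of clusters if each vertex of these clusters outside $P$ is adjacent to all or none of $P$. A node is a module for every family. Define
\begin{gather*}
y_C(P)=|C\cap P|,\qquad s_C(P)=|C\cap N(P)|-|C\setminus(P\cup N(P))|,\\
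r_C(P)=s_C(P)-y_C(P)=2|C\cap N(P)|-|C|.
\end{gather*}
We use the same notation for an arbitrary vertex set $C$ when $P$ is a node. Suppose that we descend one step in the cotree, past a side containing $a$ vertices of $C$. For a $1$-side, $s_C$ increases by $a$ and $r_C$ by $2a$. For a $0$-side, $s_C$ decreases by $a$ and $r_C$ is unchanged.

Let $P_1,\dots,P_l$ be disjoint modules for two clusters $C,D$, any two of them complete or anticomplete. Put $\varepsilon_{ab}=1$ if $P_a,P_b$ are complete, and $\varepsilon_{ab}=-1$ otherwise, including when $a=b$. Suppose that $C$ and $D$ exchange vertices inside these modules, so that $|D\cap P_a|$ increases by $\delta_a\in\mathbb Z$. Suppose also that in total at most $\lambda$ edges with both ends in the same $P_a$ become cut. Then the gain is at least
\begin{equation}\label{eq:transfer}
2\sum_a\delta_a\bigl(r_D(P_a)-r_C(P_a)\bigr)+2\sum_{a,b}\varepsilon_{ab}\delta_a\delta_b-4\lambda .
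\end{equation}
Indeed, $Q(D)-4\sum_ae(D\cap P_a)$ is a quadratic polynomial in the numbers $|D\cap P_a|$. Its partial derivatives are $2r_D(P_a)$ and its quadratic part has matrix $(\varepsilon_{ab})$. The same holds for $C$, whose numbers change by $-\delta_a$. Note that any number of vertices can be taken out of a loose set while splitting at most one component, which contributes at most $t^2$ to $4\lambda$.

The \emph{price} of moving $v\in C$ to $D$ is $\pi(v,D)=\langle \{v\},C\setminus\{v\}\rangle-\langle \{v\},D\rangle$. This move has gain $-2\pi(v,D)$. If $v$ is in a small component of $C\cap Y$ for a node $Y$, then
\begin{equation}\label{eq:price1}
\pi(v,D)\leq r_C(Y)-r_D(Y)+2t .
\end{equation}
If instead $v$ is in a child of a $1$-node $Y$, and $D$ does not meet that child, then
\begin{equation}\label{eq:price2}
\pi(v,D)\leq s_C(Y)+y_C(Y)-s_D(Y)-y_D(Y).
\end{equation}

Part~(a) of the next lemma is the exchange that~\cite{LLL} uses to show that the largest cluster of a node is the one to be extended.

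\begin{lemma}\label{lem:basic}
Let $C,D$ be distinct clusters, and let $P$ be a module for them. Write $\Delta s=s_D-s_C$, and likewise $\Delta y$ and $\Delta r$.
\begin{enumerate}
\item[(a)] $\Delta s(P)\cdot\Delta y(P)\geq0$.
\item[(b)] If $C\cap P$ has a component with $d$ vertices, then $\Delta r(P)\leq d$.
\item[(c)] If $Y$ is a $1$-node with children $A,B$ and $\Delta y(A)>0$, then $\Delta y(B)\geq0$ and $\Delta s(Y)\geq0$.
\item[(d)] Let $c\geq0$. A clique in $U$ whose vertices $v$ lie in clusters other than $D$ and satisfy $\pi(v,D)\leq c$ has at most $2c+1$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Swapping $C\cap P$ with $D\cap P$ gains $-2\Delta s(P)\Delta y(P)$.

(b) By~\eqref{eq:transfer}, moving the component to $D$ gains at least $2d(\Delta r(P)-d)$.

(c) We have $s(A)=s(Y)+y(B)$ and $s(B)=s(Y)+y(A)$. By~(a), $\Delta s(A)\geq0$. If $\Delta y(B)<0$, this gives $\Delta s(Y)>0$ and then $\Delta s(B)>0$, contrary to~(a). So $\Delta y(B)\geq0$. Hence $\Delta y(Y)>0$, and (a) gives $\Delta s(Y)\geq0$.

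(d) Move all $m$ vertices of the clique to $D$. Compared with the sum of the gains of the individual moves, each pair earns an additional $2$ if it came from two clusters, and $4$ if it came from one. The gain is thus at least $m(m-1)-2cm$.
\end{proof}

We next show that some price is low whenever many clusters meet a light node.

\begin{lemma}\label{lem:cheap}
Let $\F$ be a family of $t+1$ clusters that meet a light node $X$. There are distinct $C,D\in\F$ and $v\in C\cap X$ with $\pi(v,D)\leq t^2+2t$.
\end{lemma}

\begin{proof}
Suppose not, and consider only clusters of $\F$ and nodes $Y\subseteq X$. A cluster that meets $Y$ is \emph{loose at $Y$} if its intersection with $Y$ is loose, and \emph{solid at $Y$} otherwise. If $C$ is loose at $Y$, then~\eqref{eq:price1} gives
\begin{equation}\label{eq:lead}
r_C(Y)-r_D(Y)>t^2\quad\text{for every }D\neq C .
\end{equation}
In particular, at most one cluster is loose at $Y$.

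\begin{claim}\label{cl:smallest}
If $C$ is loose at $Y$ and $D\neq C$ meets $Y$, then $y_D(Y)>y_C(Y)$.
\end{claim}
\begin{proof}
Otherwise, let $C$ take all of $D\cap Y$ and give $y_D(Y)-1$ of its own vertices of $Y$ to $D$, splitting at most one component. By~\eqref{eq:transfer} with $\delta=-1$, the gain is at least $2(r_C(Y)-r_D(Y))-2-t^2$. This is positive by~\eqref{eq:lead}.
\end{proof}

We prove by induction that at most $\rho(Y)$ clusters are solid at $Y$. None is solid at a leaf. If $Y$ is a $0$-node with children $A,B$, then a cluster solid at $Y$ is solid at a child, and $\rho(Y)\geq\rho(A)+\rho(B)$.

Let $Y$ be a $1$-node with children $A,B$. The statement is clear if at most one cluster meets $Y$, so assume that at least two do. By Lemma~\ref{lem:basic}(c), there cannot be both a cluster meeting only the child $A$ and a cluster meeting only the child $B$. We may thus assume that every cluster meeting $Y$ meets $B$. If all clusters solid at $Y$ are solid at $B$, induction applies. Otherwise some $C$ is solid at $Y$ and loose at $B$, and therefore meets $A$.

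Let $D$ be any other cluster meeting $Y$, and use $\Delta$ as in Lemma~\ref{lem:basic}. Claim~\ref{cl:smallest} gives $\Delta y(B)>0$, so $\Delta y(A)\geq0$ and $\Delta s(Y)\geq0$ by Lemma~\ref{lem:basic}(c). Hence $D$ meets $A$, and it is solid at $A$ by Claim~\ref{cl:smallest}. Moreover, $r(A)+r(B)=2s(Y)$ and $\Delta r(B)<0$, so $\Delta r(A)>0$. By~\eqref{eq:lead}, $C$ is solid at $A$ as well. So every cluster meeting $Y$ is solid at $A$, and induction applies again.

It follows that at most $\rho(X)+1\leq t$ clusters of $\F$ meet $X$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:shared}
There is a constant $q$ such that no $t+1$ clusters all meet each of $q$ pairwise complete light nodes.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:cheap} in each node. The $q$ vertices obtained form a clique. By Lemma~\ref{lem:basic}(d), each of the $t+1$ clusters plays the role of $D$ at most $2(t^2+2t)+1$ times.
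\end{proof}

\subsection*{The number of component sizes}

We first bound the number of places in the cotree at which large components can form.

\begin{lemma}\label{lem:tops}
Let $X$ be a light node. Over all clusters $C$, the large components of the sets $C\cap X$ have a bounded number of distinct tops.
\end{lemma}

\begin{proof}
Suppose that there are very many tops. Each cluster has fewer than $t$ large components in $X$. We can therefore choose many distinct clusters $C_1,C_2,\dots$ with large components whose tops $Y_1,Y_2,\dots$ are distinct. Each $Y_i$ is a $1$-node, and $C_i$ meets both of its children. By the maximality of a component, $C_i$ does not meet $X\cap N(Y_i)$.

No two nodes $Y_i,Y_j$ are complete. Otherwise, at their lowest common ancestor, $C_i$ would meet only one child and $C_j$ only the other, contrary to Lemma~\ref{lem:basic}(c). No $t$ of them are pairwise anticomplete, as $X$ is light. By Ramsey's theorem we may assume that $Y_1\supset Y_2\supset\cdots$.

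Consider the path through these nodes. Its $0$-sides have fewer than $t$ large components in total. After restricting to an interval of indices, we may assume that all $0$-sides are loose. Discard the last index, so that every $Y_i$ has a $1$-side $A_i$. Note that $C_i$ meets $A_i$ and meets no $1$-side above it. By Ramsey's theorem, we may assume that $C_i$ meets $A_j$ either for all $i<j$ or for no $i<j$. Corollary~\ref{cor:shared} excludes the first case. So we have clusters $C_1,\dots,C_m$, with $m$ as large as needed, of which only $C_i$ meets $A_i$. Write $s_i$ for $s_{C_i}$, and similarly $y_i$ and $r_i$. By Lemma~\ref{lem:basic}(c), $s_i(Y_i)\geq s_j(Y_i)$ for all $i,j$.

\begin{claim}\label{cl:r}
For $i\geq2$ and $j\neq i$, we have $r_j(Y_i)-r_i(Y_i)<2t$.
\end{claim}
\begin{proof}
Let $h<i$, and follow $d=s_h-s_i$ down the path. It is positive just below $Y_h$, and it is not positive at $Y_i$. Let $Z$ be the last node above $Y_i$ at which $d>0$. As $C_i$ meets no $1$-side in this range, $Z$ is a $0$-node whose side meets $C_h$. Furthermore, $C_h$ meets no $1$-side between $Z$ and $Y_i$, since Lemma~\ref{lem:basic}(c) would then make $d$ positive just below that side. Thus $r_h$, and $r_j$ for all $j\geq i$, have the same values at $Z$ as at $Y_i$.

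Remove the components of the side of $Z$ from $Z$ one at a time. Each intermediate set is a module with the same $r$-values as $Z$, and each removal changes $d$ by less than $t$. So $0<d<t$ at one of these modules. There $y_h\geq y_i$ by Lemma~\ref{lem:basic}(a), which gives $r_h(Z)-r_i(Z)<t$. This settles the indices below $i$. For $j>i$, Lemma~\ref{lem:basic}(b) gives $r_j(Z)-r_h(Z)<t$, because $C_h\cap Z$ has a small component. Adding the two bounds finishes the proof.
\end{proof}

Choose $v_i\in C_i\cap A_i$ for each $i\geq2$. These vertices form a clique. By~\eqref{eq:price2} and Claim~\ref{cl:r},
\[
\pi(v_i,C_j)\leq2\bigl(s_i(Y_i)-s_j(Y_i)\bigr)+2t .
\]
Put $x=2t^2$. By Lemma~\ref{lem:basic}(d), for each $j$ only boundedly many $i\geq 2$ satisfy $s_i(Y_i)-s_j(Y_i)\leq x$. For $m$ large enough, there are therefore three indices $i<j<l$ such that
\begin{equation}\label{eq:three}
s_a(Y_a)-s_b(Y_a)>x\quad\text{for all distinct }a,b\in\{i,j,l\}.
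\end{equation}
We will recombine these three clusters with positive gain.

Let $Y_i=Z_0\supset\dots\supset Z_f=Y_l$ be the path, and let $S_a=Z_{a-1}\setminus Z_a$. For every vertex set $C$,
\begin{equation}\label{eq:path}
\begin{split}
Q(C)={}&Q(C\setminus Z_0)+s_C(Z_0)^2+4\sum_a e(C\cap S_a)+4\sum_{S_a\text{ a $1$-side}}|C\cap S_a|\,s_C(Z_{a-1})\\
&+4e(C\cap Z_f)-r_C(Z_f)^2 .
\end{split}
\end{equation}
To see this, note that $Q(C)=Q(C\setminus Z)+s_C(Z)^2+4e(C\cap Z)-r_C(Z)^2$ at every node $Z$. When $Z$ goes from $Z_{a-1}$ to $Z_a$, the quantity $Q(C\setminus Z)+s_C(Z)^2$ changes by exactly the terms of index $a$ in the two sums.

List the sides from top to bottom. A $1$-side is one entry of the list. A $0$-side is listed vertex by vertex, with each component listed consecutively. Regard $V(G)\setminus Z_0$ as preceding the list and $Z_f$ as following it. Extend $s_C$ to all positions between entries, letting it drop by one at each vertex of $C$ in a $0$-side.

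From $Y_i$ to $Y_j$, the difference $s_i-s_j$ goes from above $x$ to below zero by~\eqref{eq:three}. It decreases only in unit steps, at vertices of $C_i$ in $0$-sides. So it vanishes at some position $\tau$ before $A_j$, and at least $x$ such vertices precede $\tau$. Let $W$ consist of the first $x$ of them. Similarly, from $Y_j$ to $Y_l$, the difference $s_l-s_j$ goes from below zero to above $x$ and increases only in unit steps. So it equals $x$ at some position $\tau'$ after $A_j$. Replace $C_i,C_j,C_l$ by
\begin{align*}
D_1&=\bigl((C_i\text{ before }\tau)\setminus W\bigr)\cup(C_j\text{ between $\tau$ and $\tau'$})\cup(C_l\text{ after }\tau'),\\
D_2&=(C_j\text{ before }\tau)\cup(C_i\text{ after }\tau),\\
D_3&=(C_l\text{ before }\tau')\cup W\cup(C_j\text{ after }\tau').
\end{align*}
Their $s$-values are as follows.
\[
\begin{array}{c|ccc}
&\text{before }\tau&\text{between $\tau$ and $\tau'$}&\text{after }\tau'\\ \hline
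D_1&\geq s_i&s_j+x&s_l\\
D_2&s_j&s_i&s_i\\
D_3&\leq s_l&s_l-x&s_j
\end{array}
\]
Now sum~\eqref{eq:path} over the three clusters, before and after the change. The terms for the parts outside $Z_0$ and inside $Z_f$ are only permuted. In the second sum no term decreases, because $C_l$ meets no $1$-side of this path, and the term of $C_j\cap A_j$ increases by at least $4x$. The first sum can lose edges in only three small components: those in which $W$ ends and in which $\tau$ and $\tau'$ fall. Each has fewer than $t^2/2$ edges. The gain is at least $4x-6t^2>0$, a contradiction.
\end{proof}

Put $\theta=t\cdot t!$. A \emph{zoning} of a family $\F$ of clusters on a set $S$ is a partition of $S\cap\bigcup\F$ into \emph{zones}, such that each zone $P$ satisfies the following:
\begin{enumerate}
\item $P$ is a module for $\F$;
\item $C\cap P$ is non-empty and loose for every $C\in\F$;
\item either $y_C(P)\geq\theta$ for all $C\in\F$, in which case $P$ is \emph{thick}, or $y_C(P)<\theta$ for all $C\in\F$, in which case $P$ is \emph{thin}.
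\end{enumerate}
Any two zones are complete or anticomplete. A zoning restricts to every non-empty subfamily.

\begin{lemma}\label{lem:zoning}
There is a constant $z$ with the following property. For every $m$, there is $m'$, depending only on $m$ and $t$, such that any $m'$ clusters meeting a light node $X$ include $m$ clusters that have a zoning on $X$ with at most $z$ zones.
\end{lemma}

\begin{proof}
We describe a recursive procedure on a light node $X$ met by all current clusters. By Lemma~\ref{lem:tops}, we can keep a constant fraction of them for which the large components of $C\cap X$ have the same tops $Y_1,\dots,Y_l$, where $0\leq l<t$. These components are the sets $C\cap Y_a$, and the $Y_a$ are disjoint.

Let $P$ consist of the remaining vertices of these clusters in $X$, so that each $C\cap P$ is loose. A vertex of $C\cap P$ has no neighbor in $C\cap Y_a$, hence none in the node $Y_a$. So $P$ is either empty or a module for the family. Keeping a third of the clusters, we may assume that $P$ is empty, a thin zone or a thick zone. We then call the procedure on each of the $2l$ children of $Y_1,\dots,Y_l$ in turn, always continuing with the surviving clusters.

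At recursion depth $d$, the siblings of the $d$ children entered so far are pairwise complete light nodes met by all current clusters. As long as $t+1$ clusters survive, Corollary~\ref{cor:shared} gives $d<q$. Hence there are at most $z=(2t)^q$ calls, and each keeps a constant fraction of the clusters. It suffices to choose $m'$ so that $\max(m,t+1)$ clusters survive.
\end{proof}

\begin{lemma}\label{lem:thick}
In a zoning of at least two clusters, the thick zones are pairwise anticomplete.
\end{lemma}

\begin{proof}
In a loose set with at least $\theta$ vertices, the components of some one size $d<t$ cover at least $t!$ vertices. Some of them thus cover exactly $t!$ vertices. Suppose that thick zones $P,P'$ are complete, and take two clusters $C,D$ of the family. We can move $t!$ vertices of $P$ and $t!$ vertices of $P'$ from $C$ to $D$ with $\lambda=0$, and we can do the same from $D$ to $C$. In~\eqref{eq:transfer}, the quadratic terms of these two moves vanish and their linear terms are opposite. So both moves have gain zero. One of them increases $\sum_C|C|^2$, a contradiction.
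\end{proof}

\begin{lemma}\label{lem:sizes}
Let $X$ be a light node. Over all clusters $C$, the components of the sets $C\cap X$ have a bounded number of distinct sizes.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tops}, it suffices to consider large components with a fixed top $Y$, with children $A,B$. These have the form $C\cap Y$, where $C$ meets both children. Take many such clusters with distinct values $y_C(Y)$. Apply Lemma~\ref{lem:zoning} to $A$ and then to $B$. By Lemma~\ref{lem:thick}, one child, say $A$, has no thick zone. So $y_C(A)<z\theta$ for all remaining clusters.

Take two of them, $C$ and $D$, with $\Delta y(Y)>0$. Lemma~\ref{lem:basic}(a) and~(b) give $\Delta s(Y)\geq0$ and $\Delta r(A)\leq y_C(A)$. Since $r(A)=s(Y)+y(Y)-2y(A)$, we obtain
\[
\Delta y(Y)\leq y_C(A)+2\Delta y(A)<2z\theta .
\]
Hence at most $2z\theta$ clusters remain, which bounds the original number.
\end{proof}

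\section{Cluster editing on tame cographs}\label{sec:tame}

Let $G$ be a $t$-tame cograph and $\C$ a best clustering. At a heavy node the number of distinct sizes is unbounded. For example, when a cluster graph is joined to an independent set of the same order, it is optimal to pair each clique with equally many independent vertices. We show that this is essentially the only exception: the pieces are completed by a supply of bounded components. The algorithm can then account for this supply in bulk.

Put $\beta=qz\theta$. For a heavy node $X$, ``side'' refers to the path from the root to $X$. All $1$-sides are light, since they are complete to $X$. A cluster $C$ crossing $X$ is \emph{plain at $X$} if $C\cap N(X)$ lies in a single $1$-side and all its components have fewer than $\beta$ vertices.

Every cluster is connected, since otherwise splitting it would increase $\Phi$. Also $s_C(Y)\geq0$ whenever $C$ meets a node $Y$, because splitting off $C\cap Y$ gains $-2s_C(Y)y_C(Y)$. The counting in the next proof adapts an argument of~\cite{LLL} for trivially perfect graphs.

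\begin{lemma}\label{lem:prefix}
If $C$ crosses a node $Y$ and another cluster $D$ meets $Y$, then $y_D(Y)-y_C(Y)\leq s_D(Y)$.
\end{lemma}

\begin{proof}
Follow $\langle C\setminus Z,D\setminus Z\rangle+s_C(Z)s_D(Z)$ as $Z$ descends from the root to $Y$. It starts at zero. Suppose that the side of $Z$ has $a$ vertices of $C$ and $a'$ vertices of $D$, and put $u=s_C(Z)a'+s_D(Z)a\geq0$. The first term changes by at least $u-aa'$, and the second by $\pm u+aa'$. So the sum stays non-negative.

Moving $C\setminus Y$ to $D$ therefore gains at least $2s_C(Y)\bigl(y_D(Y)-y_C(Y)-s_D(Y)\bigr)$. If the lemma failed, this would be non-negative. We would also have $|D|>y_C(Y)$, so the move would increase the sum of the squared cluster sizes. This contradicts the choice of $\C$.
\end{proof}

\begin{lemma}\label{lem:heavy}
Let $X$ be a heavy node. The clusters crossing $X$ have a bounded number of distinct tops. Those that are not plain at $X$ have a bounded number of distinct values $y_C(X)$.
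\end{lemma}

\begin{proof}
All families in this proof consist of at least two clusters crossing $X$. For a node $Y\supseteq X$, call a family \emph{layered at $Y$} if it has a zoning on $N(Y)$ with at most $qz$ zones, each contained in one $1$-side. Each of its clusters then has fewer than $\beta$ vertices in thin zones. Call the family \emph{regular at $Y$} if moreover, for every thick zone $P$, the number $r_C(Y)+r_C(P)$ is the same for all its clusters. If a regular family has a thick zone, then Lemma~\ref{lem:basic}(b) applied to that zone gives
\begin{equation}\label{eq:regular}
|r_C(Y)-r_D(Y)|<t\quad\text{for all $C,D$ in the family.}
\end{equation}

\begin{claim}\label{cl:regular}
In a sufficiently numerous family layered at $Y$, a constant fraction of the clusters form a family regular at $Y$.
\end{claim}
\begin{proof}
Let $P$ be a thick zone, contained in the side of the $1$-node $Z$. We have
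\[
r_C(Y)+r_C(P)=2|C\cap N(Y)\cap N(P)|-2|C\setminus(N(Y)\cup N(P))| .
\]
By Lemma~\ref{lem:thick}, the first set lies in thin zones, so it has fewer than $\beta$ vertices. It contains $C\cap N(Z)$. The second set equals $C\setminus(Z\cup N(Z))$, which has at most $|C\cap N(Z)|$ vertices because $s_C(Z)\geq0$. Hence $|r_C(Y)+r_C(P)|<2\beta$, and the pigeonhole principle applies.
\end{proof}

Given $Y$, let $\nx(C)$ be the highest $1$-node $Z$ with $X\subsetneq Z\subseteq Y$ whose side meets $C$, if there is one.

\begin{claim}\label{cl:next}
On a family layered at $Y$, the function $\nx$ takes boundedly many values.
\end{claim}
\begin{proof}
Otherwise, by Claim~\ref{cl:regular}, there are many clusters $C_1,\dots,C_m$, regular at $Y$, whose nodes $Y_j=\nx(C_j)$ are distinct. Order them so that $Y_1\supset Y_2\supset\cdots$, and let $A_j$ be the side of $Y_j$. As in Lemma~\ref{lem:tops}, Ramsey's theorem and Corollary~\ref{cor:shared} let us assume that $C_j$ is the only one of them to meet $A_j$. Choose $v_j\in C_j\cap A_j$ for each $j>1$. These vertices form a clique, so by Lemma~\ref{lem:basic}(d) it suffices to bound $\pi(v_j,C_1)$.

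Fix $j>1$, and let $w$ be the number of vertices of $C_j$ in thick zones. Put $x=y_j(Y_j)-y_1(Y_j)$, which is positive by Lemma~\ref{lem:basic}(c). Since $C_j\cap N(Y_j)=C_j\cap N(Y)$, Lemma~\ref{lem:prefix} gives
\[
x\leq s_j(Y_j)\leq w+\beta .
\]
If there is no thick zone, then $w=0$, and~\eqref{eq:price2} together with $s_1(Y_j)\geq0$ gives $\pi(v_j,C_1)\leq2\beta$.

Suppose that there is a thick zone, and put $\gamma=r_1(Y_j)-r_j(Y_j)$. Let $g\geq1$ be the number of vertices of $C_1$ in $N(Y_j)\setminus N(Y)$. Then $r_1(Y_j)=r_1(Y)+2g$ and $r_j(Y_j)=r_j(Y)$. So $\gamma>-t$ by~\eqref{eq:regular}, and regularity gives $r_1(P)-r_j(P)=2g-\gamma$ for every thick zone $P$.

Swap $C_1\cap Y_j$ with $C_j\cap Y_j$. Also move $x'=\min(x,w)$ vertices of thick zones from $C_j$ to $C_1$, splitting at most one component. The thick zones are pairwise anticomplete and are complete to $Y_j$. As $0\leq x-x'\leq\beta$, the gain is by~\eqref{eq:transfer} at least
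\[
2x\gamma+2x'(2g-\gamma)-2(x-x')^2-t^2\ \geq\ 4x'-2\beta t-2\beta^2-t^2 .
\]
So $x'$ is bounded, and hence so is $x$. Finally,~\eqref{eq:price2} gives $\pi(v_j,C_1)\leq2x-\gamma<2x+t$.
\end{proof}

When $Y$ is the root, every family is layered at $Y$, and $\nx(C)=\tp(C)$ because $C$ is connected. This proves the first statement of the lemma.

For the second, take many non-plain clusters with distinct values $y_C(X)$. Start with $Y$ at the root, and repeat the following step. By Claim~\ref{cl:next}, keep a constant fraction of the clusters on which $\nx$ is either always undefined or always the same node $Z$. In the first case the family is layered at $X$, and we stop. In the second case, apply Lemma~\ref{lem:zoning} to the side of $Z$, add the resulting zones, and let $Y$ be the child of $Z$ containing $X$. The sides used are pairwise complete, light, and met by all remaining clusters. By Corollary~\ref{cor:shared}, fewer than $q$ sides are used. So the family stays layered, and the process stops after boundedly many steps. By Claim~\ref{cl:regular}, we may assume that the final family is regular at $X$.

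Choose $C_0,C,D$ in it with $y_C(X)-y_{C_0}(X)\geq\beta+t$ and $x:=y_D(X)-y_C(X)\geq\theta$. Lemma~\ref{lem:prefix} gives $s_C(X)\geq\beta+t$, so there is a thick zone. By~\eqref{eq:regular},
\[
x=s_D(X)-s_C(X)+r_C(X)-r_D(X)<s_D(X)-\beta .
\]
Thus $D$ has at least $x$ vertices in thick zones.

Some thin zone $P_0$ is complete to some thick zone $P_1$. Indeed, otherwise each thick zone is anticomplete to all other zones, so all zones lie in one $1$-side. Each component of $C\cap N(X)$ is then small or contained in the union of the thin zones, which makes $C$ plain.

Swap $C\cap X$ with $D\cap X$. Move $x$ vertices of thick zones from $D$ to $C$, taking at least $\theta$ from $P_1$ and splitting at most one component. Also move one vertex of $P_0$ from $D$ to $C$. We evaluate~\eqref{eq:transfer} with $C$ as the receiving cluster. The linear terms of $X$ and of the thick zones cancel by regularity. The linear term of $P_0$ is at least $-2t$ by Lemma~\ref{lem:basic}(b). In $\sum\varepsilon_{ab}\delta_a\delta_b$, the terms not involving $P_0$ add up to $-(x-x)^2=0$. The others add up to at least $-1+2\bigl(x+\theta-(x-\theta)\bigr)=4\theta-1$. The gain is therefore at least $-2t+2(4\theta-1)-2t^2$. This is positive since $\theta\geq t^2$, a contradiction.
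\end{proof}

\subsection*{A polynomial-time algorithm}

The algorithm represents unfinished pieces of clusters by \emph{tokens} that record their sizes. Consider a cluster with $a$ and $b$ vertices in the two children of its top, a $1$-node. The edges between the children and the term $-|C|^2$ together contribute $4ab-(a+b)^2=-(a-b)^2$ to $Q(C)$. We may therefore forget $M$ vertices of a piece, provided that we later match them with $M$ vertices of the other child. We take $M=\beta!$.

There are three kinds of tokens: \emph{free} tokens, tokens \emph{tied to} a $1$-node, and \emph{debts for} a $1$-node. Free and tied tokens have a size between $1$ and $n$. Two tokens are equal if they have the same kind, size and node, as applicable.

A \emph{scheme} produces a multiset of tokens at every node, from the leaves up, and leaves no token at the root. A leaf either produces a free token of size $1$, or \emph{closes} a cluster and earns $-1$. At an internal node $Y$, the tokens of the two children are partitioned into non-empty groups, and each group is handled by one of four rules.
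\begin{enumerate}
\item \emph{Merge.} The group consists of free tokens, of total sizes $a$ and $b$ in the two children. Earn $4ab$ if $Y$ is a $1$-node. With $y=a+b$, then do one of the following:
\begin{itemize}
\item produce a free token of size $y$;
\item \emph{close} a cluster and earn $-y^2$;
\item \emph{tie}: choose a $1$-node $Z\supsetneq Y$ and an integer $g\geq0$ with $gM<y$, and produce $g$ debts for $Z$ and a token of size $y-gM$ tied to $Z$.
\end{itemize}
\item \emph{Pass.} The group is one tied token or debt whose node is not $Y$. Produce it unchanged.
\item \emph{Repay.} The group is one debt for $Y$ from one child, with free tokens of total size $M$ from the other child. Earn nothing and produce nothing.
\item \emph{Settle.} The group consists of tokens tied to $Y$ from one child, of total size $b\geq1$, with free tokens of total size $a\geq0$ from the other child. Earn $-(a-b)^2$ and produce nothing.
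\end{enumerate}
The \emph{profit} of a scheme is the total earned. Its \emph{width} is the largest number of distinct tokens at a node.

\begin{lemma}\label{lem:scheme}
There is a constant $\kappa$ such that the following hold.
\begin{itemize}
\item Every scheme yields a clustering for which $\Phi$ is at least the profit. If the scheme never ties and closes $p$ times, this is a $p$-clustering.
\item If $G$ is $t$-tame and $\C$ is a best clustering, some scheme of width at most $\kappa$ has profit $\Phi(\C)$.
\item If $V(G)$ is light and $\C$ is a best $p$-clustering, some scheme of width at most $\kappa$ has profit $\Phi(\C)$, never ties, and closes $p$ times.
\end{itemize}
\end{lemma}

\begin{proof}
For the first statement, associate a vertex set with each free or tied token. At a leaf this is the leaf itself, and a merge takes the union of the sets in its group. Each closing defines a cluster. Each settlement also defines one: take the sets in its group, together with the sets used to repay the debts that were created with its tied tokens. If there are $g$ such debts in total, this cluster has $a+gM$ and $b+gM$ vertices in the two children. So $-(a-b)^2$ is exactly $-|C|^2$ plus $4$ for each of its edges between the children.

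These clusters partition $V(G)$. Each pays $|C|^2$ once. All other earnings consist of $4$ for an edge inside a cluster, and an edge is counted at most once, at the lowest common ancestor of its ends. Hence $\Phi$ is at least the profit.

For the other statements we handle the tokens of each cluster $C$ separately. At a light node $Y$ crossed by $C$, keep one free token for each component of $C\cap Y$. To do so, merge all tokens of $C$ if $Y$ is a $1$-node and $C$ meets both children, and otherwise treat each token as its own group. At $\tp(C)$, if all tokens of $C$ are free, merge them and close. A singleton cluster is closed at its leaf. This proves the third statement, since Lemma~\ref{lem:sizes} with $U=Y$ bounds the number of distinct tokens at $Y$.

For the second statement it remains to treat heavy nodes. Suppose that $C$ is plain at a heavy node $Y$. Let $A,B$ be the children of the $1$-node $\tp(C)$, with $Y\subseteq B$. Then $A$ is light and $C\cap N(Y)=C\cap A$. It follows that $C$ is plain at every node from $Y$ up to $B$, and meets no $1$-side of the path from $B$ to $Y$. The components of $C\cap A$ have fewer than $\beta$ vertices. As in Lemma~\ref{lem:thick}, we can group them into \emph{bundles} of exactly $M$ vertices, until fewer than $\beta M$ vertices are left over.

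At a heavy node $Y$ crossed by a cluster $C$, proceed as follows. If $C$ is not plain at $Y$, it is not plain at a child either, so its tokens are free. Merge them into one free token of size $y_C(Y)$. If $C$ is plain at $Y$, pass its tied tokens and debts. If it has free tokens, merge them and tie the result to $\tp(C)$. In doing so, take $g$ as large as possible such that the number of debts created for $C$ so far does not exceed its number of bundles. When $C$ reaches its top with tied tokens, repay each debt with a bundle, and settle all other tokens of $C$ in one group.

Whenever $C$ meets both children of a $1$-node below its top, its tokens there are free and are merged together. So every edge of $G[C]$ is counted, and $C$ contributes exactly $Q(C)$.

Finally we bound the width. Lemma~\ref{lem:sizes} handles light nodes. At a heavy node, Lemma~\ref{lem:heavy} bounds the number of distinct free tokens. It also bounds the number of nodes named by tied tokens and debts. So fix such a node $Z$, with light child $A$ and heavy child $B$. It remains to show that tokens tied to $Z$ have boundedly many sizes.

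For a cluster $C$ that ties to $Z$, put $\mu_C=y_C(B)-y_C(A)=r_C(A)$. By Lemma~\ref{lem:basic}(b), any two of these numbers differ by less than $\beta$. Suppose that a tied token of $C$ has size greater than $M$. Then $C$ has as many debts as bundles, so its tied tokens have total size in $[\mu_C,\mu_C+\beta M)$. If $\mu_C\leq\beta$, the size is bounded. If $\mu_C>\beta$, we show that $C$ has only one tied token. Its size then lies in this interval, which leaves boundedly many possibilities.

Suppose that $\mu_C>\beta$ and that $C$ ties more than once. At a lowest node $Y$ where it ties, $B_1=C\cap Y$ is a proper subset of $C\cap B$ and is anticomplete to the rest of $C\cap B$. Starting with $A_1=\emptyset$, add components of $C\cap A$ to $A_1$ until $\mu_1=|B_1|-|A_1|$ is less than $\mu_C$. This happens at the latest when $A_1=C\cap A$. Either $A_1$ is empty or $\mu_1>\mu_C-\beta$, so $0<\mu_1<\mu_C$. Making $A_1\cup B_1$ a separate cluster gains $\mu_C^2-\mu_1^2-(\mu_C-\mu_1)^2>0$, a contradiction.
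\end{proof}

\begin{theorem}\label{thm:alg}
For each fixed $t\geq2$, \CE{} is solvable in polynomial time on $t$-tame cographs, and so is $p$-\CE{} on cographs whose vertex set is light.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:scheme}, the maximum of $\Phi$ equals the maximum profit of a scheme of width at most $\kappa$. There are $O(n^2)$ possible tokens. A node holds at most $n$ tokens, since each stands for at least one vertex of its own. So only $n^{O(\kappa)}$ multisets can occur.

For each node $Y$ and each such multiset $\sigma$, we compute the best profit obtainable in the subtree of $Y$, with width at most $\kappa$, when $Y$ produces $\sigma$. We try all multisets $\sigma_1,\sigma_2$ for the children, and need the most profitable way to turn them into $\sigma$. There are at most $(n+1)^{3\kappa}$ triples of sub-multisets of $(\sigma_1,\sigma_2,\sigma)$. The optimum for each triple is obtained from smaller triples by trying every choice of one group and its output. The total time is $n^{O(\kappa)}$, and the answer is the entry of the root for $\sigma=\emptyset$.

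For $p$-\CE{}, forbid tying and add the number of closings to the index of the table.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hardness statements follow from Theorem~\ref{thm:hard}. Every cluster graph is an induced subgraph of $hK_h$ for large $h$, and every star forest is an induced subgraph of $hK_{1,h}$ for large $h$. Given $h$, let $t=2\max(h,R(h,h))$, where $R$ denotes the Ramsey number. A connected cograph on at least $t$ vertices is a join, so it has a vertex of degree at least $t/2$. It therefore contains an induced $K_h$ or $K_{1,h}$. Consequently every heavy set contains an induced $hK_h$ or $hK_{1,h}$.

Suppose that $\GG$ contains neither $\KK$ nor $\St$. Being hereditary, it excludes both $hK_h$ and $hK_{1,h}$ for some $h$, so all its graphs have light vertex sets. Suppose instead that $\GG$ contains none of the three classes of joins. Then for some $h$ it excludes all three joins formed from $hK_h$ and $hK_{1,h}$, so all its graphs are $t$-tame. In both cases Theorem~\ref{thm:alg} applies.
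\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:H}]
The $\{P_4,H\}$-free graphs contain a hereditary class of cographs exactly when $H$ is not in that class. The class $\KK\cap\St$ consists of the graphs of maximum degree at most $1$, which gives the second item. For the first, we determine which graphs lie in all three classes of joins. The graphs $hK_2\vee hK_2$ and $K_3\vee hK_1=K_2\vee K_{1,h}$ do.

Conversely, let $H$ lie in all three. A disconnected induced subgraph of a join lies in one of its two parts, so each disconnected induced subgraph of $H$ is in $\KK\cap\St$. Write $H=H_1\vee H_2$ with $H_1,H_2\in\KK$. Each $H_i$ is a clique, or is disconnected and of maximum degree at most $1$. If neither has a triangle, $H$ is induced in some $hK_2\vee hK_2$. The same holds if both are cliques, since $\St\vee\St$ does not contain $K_5$. Otherwise $H=K_m\vee H'$, with $m\geq3$ and $H'$ disconnected. View $H$ as a join of two star forests. One of them contains $H'$ and at least $m-2$ vertices of $K_m$. This forces $m=3$ and $H'$ to be edgeless.
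\end{proof}

\vspace{2mm}
\noindent\textbf{Open problems.}
The exponent in Theorem~\ref{thm:alg} comes from repeated Ramsey arguments. Some dependence on $t$ is to be expected. When $I$ and $J$ in Lemma~\ref{lem:hard} are cluster graphs, $I\vee J$ is $(k+1)$-tame: any $k+1$ pairwise anticomplete non-empty sets must lie in $J$, which has no induced $C_4$. So \CE{} is W[1]-hard parameterized by $t$. Can the exponent be made polynomial in $t$?

Our classification is confined to cographs. A natural next step is to extend it to hereditary classes of bounded clique-width, where Lemma~\ref{lem:hard} supplies further hard classes, such as joins of two disjoint unions of paths.

\end{document}
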